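\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\title[A Mean Square Argument for the $\theta$-split Side]{A Mean Square Argument for the
$\theta$-split Side of the Local Relative Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cartan}{Cartan}

\begin{document}

\begin{abstract}
    This paper gives a short proof of Sparling's polynomial approximation to the $\theta$-split
    side of the local relative trace formula. A mean square estimate, which follows from the
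    Cartan decomposition, takes the place of Shalika germs and the boundedness of normalized
    orbital integrals. The argument also gives an exponentially small error, uniformly over
    bounded functions supported in a fixed compact set.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

Arthur's local trace formula \cite{Art91} comes from a divergent integral. One truncates this
integral at a parameter $\mu$, expands it into weighted orbital integrals, and then exchanges
the weights for polynomial-like ones, at a cost that disappears as $\mu$ grows. Waldspurger
\cite{Wal95} obtained a version for Lie algebras, of which Kottwitz \cite{Kot05} gives a full
account for split groups. Sparling \cite{Spa} carried the exchange of weights over to one side
of a trace formula for the tangent space of a symmetric space. Our purpose is to give a simpler
proof of his result.

We keep the hypotheses of \cite{Spa}. The field $F$ is a finite extension of $\mathbb Q_p$ with
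$p$ odd, $\mathcal O$ is its ring of integers, and $\varpi$ is a uniformizer, with
$|\varpi|=q^{-1}$. The group $\mathbb G$ is split, connected and reductive over $\mathcal O$,
and $\theta$ is an involution of $\mathbb G$. Put $G=\mathbb G(F)$, $K=\mathbb G(\mathcal O)$
and $H=G^\theta$, and let $\mathfrak g=\mathfrak h\oplus\mathfrak h^\perp$ be the decomposition
of the Lie algebra into the $\pm1$-eigenspaces of $\theta$. A torus is $\theta$-split if
$\theta$ acts on it by inversion. We assume that some maximal torus $A$ is both $F$-split and
$\theta$-split. As in \cite{Spa}, it is chosen so that its apartment contains the hyperspecial
point attached to $K$.

Let $Q^\vee\subset X_*(A)$ be the coroot lattice and $W$ the Weyl group, and fix a set $\Delta$
of simple roots. Write $\Cartan(x)$ for the dominant coweight $\lambda$ with
$x\in K\lambda(\varpi)K$. For a dominant coweight $\mu$, let $\bar\omega(\cdot,\mu)$ be the
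characteristic function of the set of $g\in G$ such that
\[
    \Cartan(\theta(g)^{-1}g)\in\mathcal C_\mu:=\operatorname{Hull}(W\mu)\cap(\mu+Q^\vee)
\]
The truncated $\theta$-split side is the integral
\begin{equation}\label{split_side}
    \int_{H\backslash G}\bar\omega(g,\mu)\int_{\mathfrak h^\perp}f(g^{-1}Xg)\,dX\,dg
\end{equation}
It expands into a sum $J_-(f,\omega_\mu)$ of weighted orbital integrals, and the problem is to
compare this with the sum $J_-(f,\nu_\mu)$ formed from certain quasipolynomial weights.

The difficulty lies near the zeros of the discriminant $D$. In \cite{Spa} it is met by proving
that normalized orbital integrals are locally bounded. That proof needs the convergence of
nilpotent orbital integrals, Shalika germs and their homogeneity, semisimple descent, and an
induction over centralizers. Since the tori that occur are maximal, one could instead quote
Harish-Chandra's boundedness theorem \cite{HC70}, but this only moves the work elsewhere.
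Boundedness of orbital integrals is also the analytic input in \cite{Art91}, \cite{Kot05} and
the relative formula of \cite{DHS}, and germs remain an ingredient of Tsai's recent short proof
of the local integrability of characters \cite{Tsa26}.

Our observation is that a bound on average is enough, and that it is elementary. For a lattice
$L\subset\mathfrak g$, every double coset $KxK$ contributes a bounded amount to
$\int\vol(L\cap xLx^{-1})\,dx$. The integral over a ball in $G$ therefore grows polynomially in
the radius. By positivity, it controls the mean square of the normalized orbital integral of
$1_L$ on the shell $|D|=q^{-n}$ in a Cartan subalgebra. This shell has exponentially small
measure, and the Cauchy--Schwarz inequality finishes the estimate. No orbit other than a regular
semisimple one is ever considered.

\subsection{Outline}

Section \ref{2} contains a bound on conjugating elements and the expansion of
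\eqref{split_side}. In section \ref{3}, we recall the weights $\nu$ and compare them with
$\omega$. We prove the case of Arthur's geometric lemma that this requires, which \cite{Spa}
quotes, and we bound $\nu$ by Lagrange interpolation in place of the equivariant Riemann--Roch
formula. Section \ref{4} gives the mean square estimate. In section \ref{5}, we sum over the
shells and obtain the following result. No lemma of \cite{Spa} is assumed.

\begin{prop} \label{main_result}
    Let $\mu_1$ be a dominant coweight, let $\mu_2$ be a strictly dominant element of the
    lattice $\Lambda^0$ of subsection \ref{polynomial_wf}, and put $\mu=\mu_1+d\mu_2$ for
    $d\in\mathbb Z_{\geq0}$. For each compact set $\Omega\subset\mathfrak g$ there are
    $C,\epsilon>0$ such that, for all $d$ and all bounded measurable $f$ supported in $\Omega$,
    the integrals defining $J_-(f,\omega_\mu)$ and $J_-(f,\nu_\mu)$ converge absolutely and
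    \[
        \bigl|J_-(f,\omega_\mu)-J_-(f,\nu_\mu)\bigr|\leq C\,\|f\|_\infty\,q^{-\epsilon d}
    \]
    In particular, the difference tends to zero as $d\to\infty$, uniformly on the supremum-norm
    unit ball of any finite-dimensional subspace of $C_c^\infty(\mathfrak g)$.
\end{prop}

The last assertion is the main result of \cite{Spa} (Propositions 1.1 and 5.1 there).

\setcounter{tocdepth}{1}
\medskip\begingroup\small\tableofcontents\endgroup\medskip

\section{Preliminary Structure Theory} \label{2}

\subsection{Conventions}

We use one letter for an $F$-group and its $F$-points, and we extend $|\cdot|$ to $\bar F$. Put
$r=\dim A$, and let $D(X)$ be the coefficient of $z^r$ in $\det(z+\ad X)$. On the Lie algebra
$\mathfrak t$ of a maximal torus $T$, this is the product of the roots, and $\mathfrak t'$
denotes the set where it is nonzero. We write $W_J(T)=N_J(T)/Z_J(T)$ for a subgroup $J$ of $G$.

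Measures are those of \cite{Spa}. They are self-dual for a fixed additive character and a
nondegenerate symmetric form on $\mathfrak g$ invariant under $G$ and $\theta$, and are
transferred from Lie algebras to groups. Finite groups have counting measure.

The notations $a\ll b$ and $a=O(b)$ mean $|a|\leq Cb$. Constants may depend on $G$, $\theta$,
$\mu_1$, $\mu_2$, $\Omega$ and finitely many fixed choices, such as representatives for tori,
but on nothing else. Fix a lattice $L=\varpi^{-j}\Lie(\mathbb G)(\mathcal O)$ that contains
$\Omega$.

\subsection{Heights}

For a torus $T$ and $t\in T(\bar F)$, define $v(t)\in X_*(T)\otimes\mathbb R$ by
$|\chi(t)|=q^{-\langle\chi,v(t)\rangle}$ for all characters $\chi$ over $\bar F$. Embed
$\mathbb G$ as a closed subgroup of a general linear group over $\mathcal O$, and define the
height of $x\in G(\bar F)$ by
\[
    \sigma(x):=\log_q\max_{i,j}\bigl\{|x_{ij}|,\,|(x^{-1})_{ij}|\bigr\}
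\]
This function is nonnegative and subadditive. It is unchanged by inversion, by the Galois group,
and by multiplication by $K$ on either side. A regular function on $G$ is a polynomial in the
entries of $x^{\pm1}$. Hence $\sigma(\theta(x))$ is $O(1+\sigma(x))$, and so is the logarithm of
the norm of $x$ in any fixed rational representation. Diagonalizing a fixed torus $T$ shows that
$1+\sigma(t)$ and $1+\|v(t)\|$ are within constant factors of each other on $T(\bar F)$. The
same is then true of $1+\sigma(x)$ and $1+\|\Cartan(x)\|$ on $G$.

The next estimate goes back to Harish-Chandra \cite{HC70}; compare \cite[Lemma 20.3]{Kot05}. We
prove it by the classical device of passing to a splitting field.

\begin{lemma}\label{small_conjugator}
    Let $T$ be a maximal $F$-torus with split component $A_T$. There is an integer $c_0\geq1$
    with the following property. If $n\geq1$, $X\in\mathfrak t$, $|D(X)|\geq q^{-n}$ and
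    $g^{-1}Xg\in L$ with $g\in G$, then the coset $A_Tg$ contains an element of height at most
    $c_0n$.
\end{lemma}

\begin{proof}
    Let $E/F$ be a finite Galois extension that splits $T$, and let $TU$ be a Borel subgroup
    over $E$. By the Iwasawa decomposition, $g=tuk$ with $t\in T(E)$, $u\in U(E)$ and $k$ in a
    fixed compact set. Then $Y=u^{-1}Xu$ lies in a fixed bounded set. The map
    $(X,u)\mapsto u^{-1}Xu$ is an isomorphism of varieties from $\mathfrak t'\times U$ to
    $\mathfrak t'+\Lie U$: one solves for the root coordinates of $u$ one after another,
    dividing each time by a root of $X$. So the entries of $u^{\pm1}$ are fixed polynomials in
    $Y$ and $D(Y)^{-1}=D(X)^{-1}$, and $\sigma(t^{-1}g)=\sigma(uk)\ll n$.

    Every $\tau\in\operatorname{Gal}(E/F)$ fixes $g$, so $\sigma(\tau(t)^{-1}g)\ll n$ too, and
    therefore $\sigma(t^{-1}\tau(t))\ll n$. Thus $v(t)$ is within $O(n)$ of each of its Galois
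    conjugates, and hence of their average. The average lies in $X_*(A_T)\otimes\mathbb R$, so
    it is within $O(1)$ of $v(a)$ for some $a\in A_T$. Now
    $\sigma(a^{-1}g)\leq\sigma(a^{-1}t)+\sigma(t^{-1}g)\ll n$.
\end{proof}

\subsection{\texorpdfstring{The Expansion of the $\theta$-split Side}{The Expansion of the theta-split Side}}

The following definitions are from \cite{Spa}. Let $\mathcal L^-$ be a set of Levi subgroups
$M\supset A$, one in each conjugacy class. Write $A_M$ for the split component of the center of
$M$, and put $W_G(A_M)=N_G(M)/M$. Let $\mathcal T_M$ represent the $M$-classes of those elliptic
maximal tori $T\subset M$ that are $G$-conjugate to a $\theta$-split torus; elliptic means that
$A_T=A_M$. Let $\mathcal T_G(T)$ represent the $H$-classes of $\theta$-split tori
$S=g_STg_S^{-1}$ with $g_S\in G$. All these sets are finite (see \cite{Hel97} for the last).

With $T[2]$ the $2$-torsion of $T$, put
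\[
    \tilde A_T:=(A_M\cdot T[2])(F)\qquad Q_{M,T}:=T[2](F)\backslash\tilde A_T
\]
The quotient $\tilde A_T\backslash T$ is compact. Squaring sends $Q_{M,T}$ into $A_M$. The
homomorphism $s\mapsto v(s^2)$ has a compact open kernel, whose volume we call $C_{M,T}$, and its
image $\Lambda_{M,T}$ has finite index in $X_*(A_M)$.

\begin{definition}
    For a family $w=(w_{M,T})$ of functions on the spaces $\tilde A_T\backslash G$, let
    $J_-(f,w)$ be
    \[
        \sum_{M\in\mathcal L^-}\sum_{T\in\mathcal T_M}\frac{1}{|W_G(A_M)|\,|W_M(T)|}
        \int_{\mathfrak t'}|D(X)|^{\frac12}\int_{\tilde A_T\backslash G}
        f(g^{-1}Xg)\,w_{M,T}(g)\,dg\,dX
    \]
    The family $\omega_\mu$ consists of the functions
    \[
        \omega_{M,T}(g,\mu):=\sum_{S\in\mathcal T_G(T)}\frac{|W_G(S)|}{|W_H(S)|}
        \int_{Q_{M,T}}\bar\omega(g_Ssg,\mu)\,ds
    \]
\end{definition}

The next lemma only identifies two descriptions of $J_-(f,\omega_\mu)$, and none of our
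estimates depends on it. Its proof is a condensed form of the usual one
(\cite{RR96}, \cite[\S2]{Spa}).

\begin{lemma}\label{expansion}
    The integral \eqref{split_side} equals $J_-(f,\omega_\mu)$ for every measurable $f\geq0$,
    and hence whenever either converges absolutely.
\end{lemma}

\begin{proof}
    Since $\Lie A\subset\mathfrak h^\perp$, almost every $X\in\mathfrak h^\perp$ has
    $D(X)\neq0$. Its centralizer $S$ is then a $\theta$-stable maximal torus. On
    $\mathfrak s^\perp$, the operator $\ad X$ is invertible and exchanges the two eigenspaces of
    $\theta$. So $\theta$ has the same trace on $\mathfrak s$ as on $\mathfrak g$. The case
    $S=A$ shows that this trace is $-r$, and therefore $S$ is $\theta$-split. The two blocks of
    $\ad X$ are adjoint up to sign, so each multiplies measures by $|D(X)|^{1/2}$. This is thus
    the Jacobian of the conjugation map $\mathfrak s'\times S[2]\backslash H\to\mathfrak h^\perp$,
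    which is $|W_H(S)|$-to-one onto its image. It follows that \eqref{split_side} is the sum,
    over the $H$-classes of such $S$, of
    \[
        J_S:=\frac1{|W_H(S)|}\int_{\mathfrak s'}|D(X)|^{\frac12}\int_{S[2]\backslash G}
        f(g^{-1}Xg)\,\bar\omega(g,\mu)\,dg\,dX
    \]
    Replace $X$ by $g_SXg_S^{-1}$ and $g$ by $g_Sg$, and integrate first over $Q_{M,T}$. This
    shows that the triple $(M,T,S)$ contributes $J_S/k$ to $J_-(f,\omega_\mu)$, where
    $k=|W_G(A_M)|\,|W_M(T)|/|W_G(T)|$.

    It remains to see that the class of $S$ occurs in $k$ triples. It determines $M$, which is
    conjugate to $Z_G(A_S)$. An element of $G$ that carries one elliptic maximal torus of $M$ to
    another normalizes $A_M$. So $W_G(A_M)$ permutes the possible $M$-classes of $T$
    transitively, with stabilizer $N_G(T)M/M\cong W_G(T)/W_M(T)$, and there are $k$ of them.
\end{proof}

\section{The Weight Factors} \label{3}

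Fix $M\in\mathcal L^-$ and $T\in\mathcal T_M$. For $S\in\mathcal T_G(T)$ and $g\in G$, put
$g_1=g_S^{-1}\theta(g_Sg)$ and $g_2=g$. Because $S$ is $\theta$-split,
\begin{equation}\label{square}
    \theta(g_Ssg)^{-1}g_Ssg=g_1^{-1}s^2g_2\qquad(s\in\tilde A_T)
\end{equation}

For a Borel subgroup $B=AU$ with opposite $\bar B$, define $H_B(auk)=v(a)$ for $a\in A$,
$u\in U$, $k\in K$. We use two standard properties of these functions \cite{Kot05}. Modulo
$Q^\vee$, the coweights $H_B(x)$ and $\Cartan(x)$ agree and define a homomorphism on $G$. If $B$
and $B'$ lie in a common parabolic subgroup, then $H_B(x)-H_{B'}(x)$ is in the coroot lattice of
its Levi component. Let $\mu_B$ be the $B$-dominant element of $W\mu$, and set
\[
    x_B:=\mu_B-H_B(g_2)+H_{\bar B}(g_1)
\]
These points lie in a single coset $\xi$ of $Q^\vee$. If $B$ and $B'$ are adjacent and separated
by the root $\beta$, then $x_B-x_{B'}\in\mathbb Z\beta^\vee$.

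Give $X_*(A)\otimes\mathbb R$ a $W$-invariant inner product, and let $\pr_M$ be the orthogonal
projection onto $X_*(A_M)\otimes\mathbb R$. Let $\mathcal P(M)$ be the set of parabolic subgroups
with Levi component $M$. For $P\in\mathcal P(M)$, the point $x_P:=\pr_M(x_B)$ is the same for all
$B\subset P$. We write $x\leq_By$ if $y-x$ is a nonnegative real combination of the $B$-simple
coroots, and $x\leq_Py$ if it is such a combination of their projections.

\subsection{The Polynomial Weight Factors}\label{polynomial_wf}

The weights $\nu$ are defined in \cite{Spa} by toric geometry, after \cite{Kot05}. Put
\[
    \Gamma:=\Lambda_{M,T}\cap Q^\vee\qquad
    \Gamma':=(\Lambda_{M,T}\cap\mathbb Q\Gamma)+\pr_M(Q^\vee)\qquad
    \mathcal Z:=\operatorname{Hom}(\Gamma'/\Gamma,\mathbb C^\times)
\]
The projected coroots cut $\operatorname{Hom}(\Gamma',\mathbb R)$ into chambers indexed by
$\mathcal P(M)$. A nonsingular subdivision of this fan gives a complete toric variety
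$\mathcal Y$, whose torus contains the finite group $\mathcal Z$. If
$b\in\Lambda_{M,T}\cap\xi$, the points $x_P-b$ are the Cartier data of an equivariant line bundle
$\mathcal E$ on $\mathcal Y$. Averaging the trace of $\mathcal Z$ on its cohomology gives
\[
    EP_S(g,\mu):=\sum_i(-1)^i\dim H^i(\mathcal Y,\mathcal E)^{\mathcal Z}
\]
which does not depend on $b$. If $\Lambda_{M,T}\cap\xi$ is empty, put $EP_S(g,\mu)=0$.

\begin{definition}
    The family $\nu_\mu$ consists of the functions
    \[
        \nu_{M,T}(g,\mu):=C_{M,T}\sum_{S\in\mathcal T_G(T)}\frac{|W_G(S)|}{|W_H(S)|}\,EP_S(g,\mu)
    \]
    We denote by $\Lambda^0$ any sublattice of finite index in $X_*(A)$ such that, for all $M$,
    $T$ and $g$, the function $\nu_{M,T}(g,\cdot)$ is polynomial on the dominant part of each
    coset of $\Lambda^0$.
\end{definition}

The lattice in \cite{Spa} is chosen to have this property, and $mX_*(A)$ has it when $m$ is
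sufficiently divisible. Indeed, adding $\eta\in mX_*(A)$ to $\mu$ then moves each $x_P$ by an
element of $\Lambda_{M,T}\cap(\eta+Q^\vee)$ that is linear in $\eta$. If we move $b$ by one of
these elements, $\mathcal E$ is twisted by a bundle with Cartier data in $\Gamma$, which descends
to $\mathcal Y/\mathcal Z$. Snapper's theorem now applies on this quotient: on a complete
variety, the Euler characteristic of a coherent sheaf twisted by powers of line bundles is a
polynomial in the exponents \cite[Chapter I, \S1]{Kle66}.

We need one fact about toric varieties \cite[\S\S3.4--3.5]{Ful93}. If $x_{P'}\leq_Px_P$ for all
$P,P'\in\mathcal P(M)$, then $\mathcal E$ is globally generated and has no higher cohomology, and
the weights of $H^0$ are the $y\in\Gamma'$ with $y\leq_Px_P-b$ for all $P$, each occurring once.
Under that condition, therefore,
\begin{equation}\label{count}
    EP_S(g,\mu)=\bigl|\{\lambda\in\Lambda_{M,T}\cap\xi:
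    \lambda\leq_Px_P\text{ for all }P\in\mathcal P(M)\}\bigr|
\end{equation}

\subsection{Arthur's Geometric Lemma}

Proposition \ref{geometric} below is due to Arthur, as is the idea of reading the Cartan
decomposition from highest weight representations (\cite[\S5]{Art91}; see also
\cite[\S22]{Kot05}). We arrange the proof so that its only combinatorial input is the following
familiar property of obtuse bases. For $u=\sum_{\alpha\in\Delta}u_\alpha\alpha^\vee$ with real
coefficients, write $u\geq0$ if every $u_\alpha\geq0$.

\begin{lemma}\label{obtuse}
    If each $\alpha\in\Delta$ satisfies $u_\alpha\geq0$ or $\langle\alpha,u\rangle\geq0$, then
    $u\geq0$.
\end{lemma}

\begin{proof}
    Write $u=u^+-u^-$, where $u^\pm\geq0$ involve disjoint sets of coroots. The hypothesis gives
    $(u,u^-)\geq0$. Distinct simple coroots have nonpositive inner product, so $(u^+,u^-)\leq0$.
    Subtracting, $(u^-,u^-)\leq0$.
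\end{proof}

\begin{prop}\label{geometric}
    There is a constant $c$ with the following property. Let $n\geq1$, let $g_1$ and $g_2$ have
    height at most $n$, and suppose that $\langle\alpha,\mu\rangle\geq cn$ for all
    $\alpha\in\Delta$. Then $x_{P'}\leq_Px_P$ for all $P,P'\in\mathcal P(M)$. Moreover, for
    $a\in A_M$ and $\lambda=v(a)$,
    \[
        \Cartan(g_1^{-1}ag_2)\in\mathcal C_\mu\iff
        \lambda\in\xi\text{ and }\lambda\leq_Px_P\text{ for all }P\in\mathcal P(M)
    \]
\end{prop}

\begin{proof}
    The implied constants in this proof do not depend on $c$. For $\alpha\in\Delta$, let
    $\chi=\chi_\alpha$ be a positive multiple of the corresponding fundamental weight that lies
    in the root lattice, and let $\chi_B$ be its $B$-dominant conjugate. Every root is a linear
    combination of the $\chi_\alpha$. Norm the irreducible representation of highest weight
    $\chi$ by a $K$-stable lattice that is the sum of its weight components (the Weyl module
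    over $\mathcal O$). Let $p_\eta$ be the projection onto the weight space of $\eta$. With
    $\gamma=\Cartan(g_1^{-1}ag_2)$ and with operator norms, we have
    \begin{equation}\label{operator}
        q^{\langle\chi,\gamma\rangle}=\|g_2^{-1}a^{-1}g_1\|
        =\Bigl\|\sum_\eta\eta(a)^{-1}g_2^{-1}p_\eta g_1\Bigr\|
    \end{equation}
    Let $q^{\ell(\eta)}$ be the norm of the term indexed by $\eta$. Then
    \begin{equation}\label{terms}
        \ell(\eta)=\langle\eta,\lambda\rangle+O(n)\qquad\qquad
        \ell(\chi_B)=\langle\chi,\mu\rangle-\langle\chi_B,x_B-\lambda\rangle
    \end{equation}
    The first formula follows from the bounds on the heights. For the second, write
    $p_{\chi_B}=e\otimes e^*$, where the unit vector $e$ is fixed by the unipotent radical of $B$
    and the unit covector $e^*$ by that of $\bar B$. The Iwasawa decomposition gives
    $\|g_2^{-1}e\|=q^{\langle\chi_B,H_B(g_2)\rangle}$ and
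    $\|e^*\circ g_1\|=q^{-\langle\chi_B,H_{\bar B}(g_1)\rangle}$, as needed.

    Comparing the two formulas in \eqref{terms}, we see that every root is $O(n)$ on
    $x_B-\mu_B$. So if $c$ is large, each $x_B$ is $B$-dominant. For adjacent $B$ and $B'$, the
    difference $x_B-x_{B'}$ is then a nonnegative multiple of the $B$-positive coroot that
    separates them. Summing along a minimal gallery gives $x_{B'}\leq_Bx_B$ for all $B$ and
    $B'$, and projecting gives the first assertion.

    For the second, note that $\mu-\gamma\equiv x_B-\lambda$ modulo $Q^\vee$. Both conditions
    therefore fail unless $\lambda\in\xi$, which we now assume. Let $\mathcal B$ be the set of
    Borel subgroups $B\supset A$ that lie in some $P\in\mathcal P(M)$. For such $B\subset P$,
    the condition $\lambda\leq_Px_P$ says that $x_B-\lambda$ has nonnegative coefficients on the
    $B$-simple coroots outside $M$. A $B$-simple root $\beta$ of $M$ has
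    $\langle\beta,x_B-\lambda\rangle=\langle\beta,x_B\rangle\geq0$. By Lemma \ref{obtuse},
    $\lambda\leq_Px_P$ is thus equivalent to $\lambda\leq_Bx_B$. Define $u$ and $u'$ in the real
    span of the coroots by $u=\mu-\gamma$ and
    \[
        \langle\chi,u'\rangle=\min_{B\in\mathcal B}\langle\chi_B,x_B-\lambda\rangle
        =\langle\chi,\mu\rangle-\max_{B\in\mathcal B}\ell(\chi_B)
        \qquad(\chi=\chi_\alpha,\ \alpha\in\Delta)
    \]
    The dominant coweight $\gamma$ lies in $\mathcal C_\mu$ exactly when $u\geq0$. So we must
    show that $u\geq0$ if and only if $u'\geq0$.

    Since $\lambda\in X_*(A_M)$, it is dominant for some $B_1\in\mathcal B$. Let $\lambda^+$ be
    its $\Delta$-dominant conjugate. The only simple root whose subtraction from $\chi_\alpha$
    leaves a weight is $\alpha$, so
    \begin{equation}\label{gap}
        \langle\chi_{B_1},\lambda\rangle=\langle\chi,\lambda^+\rangle\qquad\qquad
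        \langle\eta,\lambda\rangle\leq\langle\chi-\alpha,\lambda^+\rangle
        \quad(\eta\neq\chi_{B_1})
    \end{equation}
    By \eqref{terms} and \eqref{gap},
    $\langle\chi,u'\rangle=\langle\chi,\mu-\lambda^+\rangle+O(n)$. The same holds for $u$ by
    \eqref{operator}, because $\|a^{-1}\|=q^{\langle\chi,\lambda^+\rangle}$. Taking linear
    combinations, both $\langle\alpha,u\rangle$ and $\langle\alpha,u'\rangle$ equal
    $\langle\alpha,\mu-\lambda^+\rangle+O(n)$.

    Choose a large constant $c_1$, and then take $c$ large compared to $c_1$. If
    $\langle\alpha,\lambda^+\rangle\geq c_1n$, then by \eqref{terms} and \eqref{gap} the term
    $\eta=\chi_{B_1}$ in \eqref{operator} has larger norm than every other. The ultrametric
    inequality then gives $u_\alpha=u'_\alpha$. If $\langle\alpha,\lambda^+\rangle<c_1n$, then
    $\langle\alpha,u\rangle$ and $\langle\alpha,u'\rangle$ are both nonnegative. Lemma
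    \ref{obtuse} now shows that each of $u\geq0$ and $u'\geq0$ implies the other.
\end{proof}

\subsection{Comparing the Weight Factors}

Write $\omega_d(g)$ and $\nu_d(g)$ for the values of $\omega_{M,T}(g,\mu)$ and
$\nu_{M,T}(g,\mu)$ at $\mu=\mu_1+d\mu_2$. Since $\mu_2\in\Lambda^0$, the second is a polynomial
in $d$.

\begin{coro}\label{comparison}
    There is an integer $c_2\geq1$ such that, for all integers $n\geq1$ and $d\geq0$ and all
    $g\in G$ with $\sigma(g)\leq n$,
    \begin{enumerate}
        \item[(a)] $\omega_d(g)\ll(n+d)^r$;
        \item[(b)] $\omega_d(g)=\nu_d(g)$ if $d\geq c_2n$;
        \item[(c)] $\omega_d(g)-\nu_d(g)\ll n^{2r}$.
    \end{enumerate}
\end{coro}

\begin{proof}
    Both $g_1$ and $g_2$ have height $O(n)$. If $\bar\omega(g_Ssg,\mu)\neq0$, the element
    \eqref{square} has height $O(1+d)$, and so $\|v(s^2)\|\ll n+d$. Each value of $v(s^2)$ is
    taken on a set of volume $C_{M,T}$, which proves (a).

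    We have $\langle\alpha,\mu\rangle\geq d$ for $\alpha\in\Delta$, so Proposition
    \ref{geometric} applies when $d\geq c_2n$ and $c_2$ is large. With \eqref{square} and
    \eqref{count}, it gives $\int_{Q_{M,T}}\bar\omega(g_Ssg,\mu)\,ds=C_{M,T}EP_S(g,\mu)$. This
    proves (b).

    By (a) and (b), the polynomial $d\mapsto\nu_d(g)$ has degree at most $r$. With $m=c_2n$,
    Lagrange interpolation gives
    \[
        \nu_d(g)=\sum_{j=0}^r\omega_{m+j}(g)\prod_{\substack{0\leq i\leq r\\ i\neq j}}
        \frac{d-m-i}{j-i}
    \]
    For $d<m$, this and $\omega_d(g)$ are both $O(n^{2r})$ by (a). For $d\geq m$, (c) follows
    from (b).
\end{proof}

Each $\omega_d$ is invariant under $\tilde A_T$ on the left and under $K$ on the right. A
polynomial is determined by its values at large integers, so (b) shows that each $\nu_d$ has the
same invariance. In particular, $\nu_d$ is a locally constant function on
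$\tilde A_T\backslash G$.

\section{Analysis} \label{4}

Let $T$ be any maximal $F$-torus, and put
\[
    I(X):=\int_{T\backslash G}1_L(g^{-1}Xg)\,dg\qquad(X\in\mathfrak t')
\]
For an integer $n\geq1$, let $\mathfrak t_n$ be the set of $X\in\mathfrak t'$ that have a
$G$-conjugate in $L$ and satisfy $\max\{1,\val D(X)\}=n$. All integrands in this section are
nonnegative, so no convergence needs to be known in advance.

\subsection{A Mean Square Estimate}

We use the Weyl integration formula for $\mathfrak g$ \cite[\S7]{Kot05}, keeping only the term of
$T$. For measurable $\varphi\geq0$, it gives
\begin{equation}\label{weyl}
    \int_{\mathfrak t'}|D(X)|\int_{T\backslash G}\varphi(g^{-1}Xg)\,dg\,dX
    \leq|W_G(T)|\int_{\mathfrak g}\varphi(Y)\,dY
\end{equation}
The double integral in the next proof is the one from which the local trace formula for
$\mathfrak g$ starts (\cite{Wal95}, \cite{Kot05}), with both test functions equal to $1_L$. There
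it is analyzed using bounds for orbital integrals. Here we estimate it directly and deduce such
a bound.

\begin{prop}\label{mean_square}
    For all $n\geq1$,
    \[
        \int_{\mathfrak t_n}|D(X)|\,I(X)^2\,dX\ll n^r
    \]
\end{prop}

\begin{proof}
    Put $m=c_0n$, with $c_0$ as in Lemma \ref{small_conjugator}, and define
    \[
        \Psi(Y):=\vol\{x\in G:\sigma(x)\leq2m,\ x^{-1}Yx\in L\}\qquad(Y\in\mathfrak g)
    \]
    We estimate $\int_L\Psi$ from above and from below. By Tonelli's theorem,
    \[
        \int_L\Psi(Y)\,dY=\int_{\sigma(x)\leq2m}\vol(L\cap xLx^{-1})\,dx
    \]
    The domain on the right is a union of $O(n^r)$ double cosets $KaK$, with $a=\lambda(\varpi)$
    and $\lambda$ dominant. Let $2\rho$ be the sum of the positive roots. By the root space
    decomposition of $L$, the integrand equals $q^{-\langle2\rho,\lambda\rangle}\vol(L)$ on
    $KaK$. The Iwahori factorization of the first congruence subgroup $K_1$ gives
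    \[
        \vol(KaK)=\vol(K)\,[K:K\cap aKa^{-1}]\ll[K_1:K_1\cap aK_1a^{-1}]
        =q^{\langle2\rho,\lambda\rangle}
    \]
    Each double coset therefore contributes $O(1)$, and $\int_L\Psi\ll n^r$.

    Now let $X\in\mathfrak t_n$, and put $R=\{g\in G:\sigma(g)\leq m,\ g^{-1}Xg\in L\}$. This set
    is stable under left multiplication by $T\cap K$. By Lemma \ref{small_conjugator}, it meets
    every coset $Tg$ with $g^{-1}Xg\in L$. Hence $\vol(R)\geq\vol(T\cap K)\,I(X)$, and every
    conjugate $Y\in L$ of $X$ has the form $g^{-1}Xg$ with $g\in R$. The set whose volume is
    $\Psi(Y)$ contains $g^{-1}R$, so
    \[
        \Psi(Y)\geq\vol(T\cap K)\,I(X)
    \]
    Taking $\varphi=1_L\Psi$ in \eqref{weyl}, we obtain
    \[
        \vol(T\cap K)\int_{\mathfrak t_n}|D(X)|\,I(X)^2\,dX\leq|W_G(T)|\int_L\Psi(Y)\,dY\ll n^r
        \qedhere
    \]
\end{proof}

\subsection{The Contribution of a Shell}

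\begin{coro}\label{shell}
    Put $\delta=1/(2\dim G)$. For all $n\geq1$,
    \[
        \int_{\mathfrak t_n}|D(X)|^{\frac12}\,I(X)\,dX\ll n^{r/2}q^{-\delta n}
    \]
\end{coro}

\begin{proof}
    The elements of $L$ have bounded eigenvalues in our faithful representation, so all the sets
    $\mathfrak t_n$ lie in one bounded subset of $\mathfrak t$. If $n\geq2$ and
    $X\in\mathfrak t_n$, then $|D(X)|=q^{-n}$, and so $|\alpha(X)|\leq q^{-2\delta n}$ for some
    root $\alpha$ of $T$ over $\bar F$. Fix $Z\in\mathfrak t'$. On each line parallel to $Z$,
    this inequality cuts out a set of diameter $O(q^{-2\delta n})$. Hence
    $\vol(\mathfrak t_n)\ll q^{-2\delta n}$ for all $n\geq1$. The Cauchy--Schwarz inequality and
    Proposition \ref{mean_square} complete the proof.
\end{proof}

\section{\texorpdfstring{The Approximation of the $\theta$-split Side}{The Approximation of the theta-split Side}} \label{5}

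It remains to add up the shells.

\begin{proof}[Proof of Proposition \ref{main_result}]
    It suffices to treat one pair $(M,T)$, and we may assume that $|f|\leq1_L$. Suppose that
    $X\in\mathfrak t'$ and $g^{-1}Xg\in L$. Then $X\in\mathfrak t_n$ for a unique $n$. Both
    weights are left $A_M$-invariant, so Lemma \ref{small_conjugator} lets us evaluate them at an
    element of height at most $c_0n$. By Corollary \ref{comparison}, $\omega_d(g)\ll(n+d)^r$,
    while $\omega_d(g)-\nu_d(g)$ is $O(n^{2r})$ and vanishes unless $n>d/(c_0c_2)$.

    For fixed $X$, these $g$ form a subset of $\tilde A_T\backslash G$ of measure
    $\vol(\tilde A_T\backslash T)\,I(X)$. By Corollary \ref{shell}, the term of $(M,T)$ in
    $J_-(|f|,\omega_\mu)$ is therefore at most a constant times
    \[
        \sum_{n\geq1}(n+d)^r\,n^{r/2}q^{-\delta n}<\infty
    \]
    In the same way,
    \[
        \int_{\mathfrak t'}|D(X)|^{\frac12}\int_{\tilde A_T\backslash G}
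        |f(g^{-1}Xg)|\,|\omega_d(g)-\nu_d(g)|\,dg\,dX
        \ll\sum_{n>d/(c_0c_2)}n^{5r/2}q^{-\delta n}
    \]
    and the last sum is $O(q^{-\epsilon d})$ with $\epsilon=\delta/(2c_0c_2)$. This proves the
    absolute convergence of both distributions and the stated bound. Finally, the functions in a
    finite-dimensional subspace of $C_c^\infty(\mathfrak g)$ are all supported in one compact
    set, so the limit is uniform on its unit ball.
\end{proof}

\begin{thebibliography}{Wal95}

\bibitem[Art91]{Art91}
J.~Arthur, \emph{A local trace formula}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{73}
(1991), 5--96.

\bibitem[DHS]{DHS}
P.~Delorme, P.~Harinck and S.~Souaifi, \emph{Geometric side of a local relative trace formula},
arXiv:1506.09112.

\bibitem[Ful93]{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. \textbf{131}, Princeton
University Press, 1993.

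\bibitem[HC70]{HC70}
Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups}, notes by G.~van Dijk,
Lecture Notes in Math. \textbf{162}, Springer, 1970.

\bibitem[Hel97]{Hel97}
A.~G. Helminck, \emph{Tori invariant under an involutorial automorphism II}, Adv. Math.
\textbf{131} (1997), 1--92.

\bibitem[Kle66]{Kle66}
S.~L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2) \textbf{84}
(1966), 293--344.

\bibitem[Kot05]{Kot05}
R.~E. Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, in
Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. \textbf{4}, Amer.
Math. Soc., 2005, 393--522.

\bibitem[RR96]{RR96}
C.~Rader and S.~Rallis, \emph{Spherical characters on $p$-adic symmetric spaces}, Amer. J. Math.
\textbf{118} (1996), 91--178.

\bibitem[Spa]{Spa}
J.~Sparling, \emph{On the $\theta$-split side of the local relative trace formula},
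arXiv:0905.0034 (2009), version of September 23, 2026.

\bibitem[Tsa26]{Tsa26}
C.-C. Tsai, \emph{On local integrability results for $p$-adic reductive groups},
arXiv:2604.15079.

\bibitem[Wal95]{Wal95}
J.-L. Waldspurger, \emph{Une formule des traces locale pour les alg\`ebres de Lie $p$-adiques},
J. Reine Angew. Math. \textbf{465} (1995), 41--99.

\end{thebibliography}

\end{document}
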